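\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\klk}{,\ldots,}
\newcommand{\sO}{\widetilde{O}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{\bf Polar Varieties and Real Elimination\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $S_0\subset\R^n$ be given by $p$ equations of degree at most $d$ whose Jacobian has rank $p$ on $S_0$, and let the equations be evaluated by a circuit of size $L$. We describe a probabilistic procedure that finds a point in every connected component of $S_0$ with $L(nd)^{O(1)}\delta^{2-1/\omega}$ arithmetic operations. Here $\delta$ is the degree of the real interpretation of the system, in the sense of Bank, Giusti, Heintz and Mbakop, and $\omega$ is an exponent for matrix multiplication, so that one may take $2-1/\omega<1.579$. The best previous bound is quadratic in $\delta$. The gain comes from a new elimination step, which also computes the nonsingular solutions of an arbitrary square system in time subquadratic in its degree.
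\end{abstract}

\section{Introduction}

The subject of this paper is an elimination step that intersects a curve of degree $\delta$ with a hypersurface without computing an equation of the curve. Applied to polar varieties, it lowers below two the exponent of the intrinsic complexity of real equation solving. We begin with a description of the results.

\smallskip
Let $f_1\klk f_p\in\Q[X_1\klk X_n]$, with $p\le n$, be polynomials of degree at most $d$, given by a division-free arithmetic circuit of size $L$. Let $S_0$ be the set of their common real zeros, and suppose that their Jacobian has rank $p$ at every point of $S_0$. The problem is to find a point in each connected component of $S_0$. Operations in $\Q$ are counted at unit cost.

Bank, Giusti, Heintz and Mbakop \cite{BGHM} attached to the system a number $\delta$, the \emph{degree of its real interpretation}. It is the largest degree among the varieties $V(f_1\klk f_k)$ and the generic polar varieties of $V(f_1\klk f_p)$; see Definition~\ref{d:delta}. They solved the problem in time
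\[
\binom{n}{p-1}L(nd\delta)^{O(1)},
\]
provided that $S_0$ is compact and that $f_1\klk f_p$ is a reduced regular sequence. Theorem~\ref{t:main} below solves it, with the same parameter $\delta$ and without these two hypotheses, in probabilistic time
\[
L(nd)^{O(1)}\,\delta^{\,2-1/\omega}.
\]
Here $\omega\in(2,3]$ is any number such that two $(m\times m)$-matrices can be multiplied with $O(m^\omega)$ operations. The classical matrix product already gives the exponent $5/3$. The value $\omega=2.372$ is admissible by \cite{VXXZ} and gives an exponent below $1.579$. The bound $9/4$ announced in \cite{OAI} would give $14/9+\varepsilon$; we do not rely on it.

\smallskip
To see what this means in extrinsic terms, take $p=1$. Then $\delta\le d(d-1)^{n-1}$. A smooth real quartic hypersurface is therefore treated with $O(5.67^n)$ operations, whereas a bound quadratic in $\delta$ gives $9^n n^{O(1)}$. For an arbitrary system with integer coefficients, singular or not, Corollary~\ref{c:decide} decides the existence of a real solution in time $(2d)^{1.579\,n}$, up to factors polynomial in $d$ and the input size.

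\smallskip
The closest earlier result is due to Bank, Giusti, Heintz, Lecerf, Matera and Solern\'o \cite[Theorem 18 and Section 5.1]{BGHLMS}. They removed the binomial factor and reached the probabilistic bound $L(nd)^{O(1)}\delta^2$. The square comes from the Kronecker solver \cite{GLS,HMW}, and it is still present in the recent versions of that solver \cite{HL,GHMPPP}. We know of no earlier bound of this type with an exponent below two, for real or for complex solutions. The removal of compactness is not new in itself: see \cite{SS03,BGHP}. For this we use the slices of polar varieties introduced by Safey El Din and Schost \cite{SS03}. Bit complexity, which is a different question, is studied in \cite{EGS,BGS}.

\smallskip
The square has a simple cause. The Kronecker solver expands the $\delta$ branches of a curve up to order $\delta$, and the result has about $\delta^2$ coefficients. We stop at an order of about $\delta/m$. A residue formula converts these short expansions into moments, in two linear forms, of the intersection that we are looking for. The intersection is then recovered by linear algebra on polynomial $(m\times m)$-matrices. The two stages cost about $\delta^2/m$ and $m^{\omega-1}\delta$, and we take $m$ close to $\delta^{1/\omega}$.

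The exchange of expansion length for block size goes back to Coppersmith \cite{Cop}. Our model is Villard's algorithm for the resultant of two generic bivariate polynomials \cite{Vil}, where the exponent $2-1/\omega$ arises from the same balance. Block methods were applied to zero-dimensional ideals with known multiplication matrices in \cite{HNRS}, and modules of bivariate relations are central to the work of Neiger, Salvy, Schost and Villard on modular composition \cite{NSSV1,NSSV2}. We add two things. The first is a way to obtain the block data from a fiber of a curve, with no multiplication matrix at hand. The second is the Projection Lemma (Lemma~\ref{l:proj}), which shows that short expansions suffice for \emph{every} input system. This is essential, because the equations of polar varieties are far from generic.

\smallskip
Section~\ref{s:polar} reduces the real problem to square systems of degree at most $\delta$. Section~\ref{s:elim} contains the new solver. Section~\ref{s:real} proves the main theorem and states what remains open. In particular, we do not reach a bound linear in $\delta$.

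\section{Polar Varieties}\label{s:polar}

\subsection{Notation and Standing Assumption}

The degree of a closed affine variety is the sum of the degrees of all its irreducible components. The degree of a locally closed set is that of its Zariski closure. We use three facts from \cite{He}:
\begin{itemize}
\item the B\'ezout inequality $\deg(V\cap V')\le\deg V\cdot\deg V'$ holds;
\item the closure of a linear projection of $V$ has degree at most $\deg V$;
\item a proper subvariety of degree $e$ lies in a hypersurface of degree at most $e$.
\end{itemize}
An open subset of a closed variety $V$ has degree at most $\deg V$, because its closure is a union of components of $V$. An \emph{affine form} is a polynomial of degree at most one. We also use the Schwartz--Zippel bound: a nonzero polynomial of degree $e$ vanishes with probability at most $e/\#\Omega$ when its arguments are drawn independently and uniformly from a finite set $\Omega$.

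For a sequence $F=(F_1\klk F_k)$ of polynomials in $n$ variables, with Jacobian $J(F)$, and a further polynomial $H$, put
\[
R(F;H):=\{x\mid F(x)=0,\ H(x)\ne0,\ \rk J(F)(x)=k\}.
\]
Points are taken over an algebraically closed field. This set is open in $V(F)$, and it is empty or smooth of pure dimension $n-k$. For $k=n$ its elements are the \emph{nonsingular zeros} of $F$ outside $V(H)$. If $g$ has degree at most $e$, then $R(F,g;H)$ is an open subset of $\overline{R(F;H)}\cap V(g)$, whence
\begin{equation}\label{e:bez}
\deg R(F,g;H)\le e\cdot\deg R(F;H).
\end{equation}

Now let $f_1\klk f_p\in\Q[X_1\klk X_n]$ have degree at most $d$, where $1\le p\le n$ and $d\ge2$. Put $V_k:=V(f_1\klk f_k)\subset\C^n$, $W_0:=V_p$ and $S_0:=W_0\cap\R^n$. Let $\Sing W_0$ be the set of points of $W_0$ where $J(f_1\klk f_p)$ has rank less than $p$. Our only assumption is
\begin{equation}\tag{A}
S_0\cap\Sing W_0=\emptyset .
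\end{equation}

Let $Y=(Y_1\klk Y_n)$ be a system of affine coordinates, and let $J_Y:=(\partial f_k/\partial Y_j)$. For $0\le i\le n-p$, let $W_i(Y)$ be the set of points of $W_0$ where the first $p+i-1$ columns of $J_Y$ have rank less than $p$. The $i$-th \emph{polar variety} is $\widetilde W_i(Y):=\overline{W_i(Y)\setminus\Sing W_0}$. Likewise we put $\widetilde V_k:=\overline{V_k\setminus\Sing W_0}$.

\begin{definition}[\cite{BGHM}]\label{d:delta}
A positive integer $\delta$ \emph{bounds the degree of the real interpretation} of $f_1\klk f_p$ if $\deg\widetilde V_k\le\delta$ for $1\le k\le p$, and $\deg\widetilde W_i(Y)\le\delta$ for $1\le i\le n-p$ and generic $Y$. Generic means: in a non-empty Zariski open set of coordinate systems.
\end{definition}

We fix such a $\delta$ for the rest of this section.

\subsection{Local Equations and Their Degrees}

For $p\le j\le n$, let $M_j$ be the $p$-minor of $J_Y$ with columns $1\klk p-1,j$. These minors are the local equations of the polar varieties used in \cite{BGHM}. For $p\le s\le n$ we consider a sequence of $n$ polynomials and a finite subset of $W_0$:
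\[
\Sigma_s:=(f_1\klk f_p,\ M_p\klk M_{s-1},\ Y_{s+1}\klk Y_n),\qquad \Gamma_s:=R(\Sigma_s;M_s).
\]

\begin{lemma}\label{l:deg}
For every coordinate system $Y$, every $s$, and every non-empty initial segment $F$ of $\Sigma_s$, we have $\deg R(F;M_s)\le\delta$.
\end{lemma}

\begin{proof}
Let $k$ be the length of $F$. The set $R(F;M_s)$ avoids $\Sing W_0$. If $k\le p$, it is therefore an open subset of $\widetilde V_k$.

Let $k=p+i$ with $1\le i\le s-p$. Where $M_s\neq0$, the first $p-1$ columns of $J_Y$ are independent, and $M_j=0$ says that column $j$ lies in their span. Hence $R(F;M_s)\subset\widetilde W_i(Y)\subset V(F)$, and the first set is open in the second. This proves the claim for generic $Y$.

For arbitrary $Y$, let $e:=\deg R(F;M_s)$. After $n-k$ generic affine forms are appended to $F$, the system has $e$ nonsingular zeros outside $V(M_s)$. By the implicit function theorem these zeros persist under a small perturbation of $Y$, which we may choose so as to make $Y$ generic. Then \eqref{e:bez} gives $e\le\delta$.

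The remaining members of $\Sigma_s$ have degree one, so \eqref{e:bez} settles the case $k>s$.
\end{proof}

\subsection{Real Points in Slices of the Polar Varieties}

The following convexity argument takes the place of the properness statements of \cite{SS03}. It needs no information about the complex singularities of $W_0$.

\begin{lemma}\label{l:convex}
Let $E\subset\R^n$ be non-empty, closed and connected. For all but at most $4n\mu^{n-1}$ vectors $a\in\{1\klk\mu\}^n$, the function $x\mapsto a\cdot x$ attains a minimum or a maximum on $E$, or maps $E$ onto $\R$.
\end{lemma}

\begin{proof}
The vectors $a$ for which the function is bounded below on $E$ form a convex set $B$. Let $a$ be interior to $B$. Perturbing each coordinate of $a$ by $\pm\varepsilon$, we obtain an inequality $a\cdot x\ge\varepsilon\|x\|_\infty-c$ on $E$, so a minimum is attained. In the same way, a maximum is attained if $a$ is interior to $-B$. If $a\notin B\cup(-B)$, the image of $E$ is $\R$. Thus every exceptional vector lies on the boundary of $B$ or of $-B$.

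A boundary point of a convex set lies on a supporting hyperplane, and some coordinate direction is transversal to this hyperplane. Consider the line through the point in that direction. The closure of the convex set meets this line in an interval, and the point is an endpoint of it. Since $nM_0$ lines parallel to the axes meet the grid, where $M_0:=\mu^{n-1}$, each of the two boundaries contains at most $2n\mu^{n-1}$ grid points.
\end{proof}

\begin{proposition}\label{p:real}
Assume {\rm(A)}, and draw the coefficients of the affine forms $Y_1\klk Y_n$ independently and uniformly from $\{1\klk\mu\}$. With probability at least $1-(nd)^{O(n)}/\mu$, they form a coordinate system with the following properties.
\begin{itemize}
\item[(i)] The set $\Gamma_p\cup\dots\cup\Gamma_n$ meets every connected component of $S_0$.
\item[(ii)] The set $\Gamma_n$ equals $\widetilde W_{n-p}(Y)$ and meets every compact connected component of $S_0$.
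\end{itemize}
\end{proposition}

\begin{proof}
The forms fail to be coordinates with probability at most $n/\mu$. For $p\le s\le n$ put
\[
A_s:=V(Y_{s+1}\klk Y_n),\qquad U_s:=R(f_1\klk f_p,Y_{s+1}\klk Y_n;1).
\]
The set $U_s$ is a complex manifold of dimension $s-p$, possibly empty. Let $\Gamma_s'$ be the set of critical points of $Y_s$ on $U_s$; in particular $\Gamma'_p=U_p$. We draw the forms in the order $Y_n,Y_{n-1},\ldots$ and require, for each $s$:
\begin{itemize}
\item[(a)] all critical points in $\Gamma'_s$ are nondegenerate;
\item[(b)] $Y_s$ has no zero in $\Gamma'_s$;
\item[(c)] $Y_s$ satisfies the conclusion of Lemma~\ref{l:convex} on every connected component of $S_0\cap A_s$;
\item[(d)] $dY_p\klk dY_{s-1}$ are independent on the tangent space $T_xU_s$, for every $x\in\Gamma'_s$.
\end{itemize}

We first bound the probability of failure. Let $J$ be the Jacobian, in the variables $X$, of the $c:=p+n-s$ equations of $U_s$. Let $a$ be the gradient of $Y_s$. The Lagrange system in the unknowns $(x,\lambda)$ consists of these $c$ equations and of $\lambda J(x)=a$. A critical point is degenerate exactly when the Jacobian determinant of this system, the bordered Hessian, vanishes there. So (a) fails exactly when $a$ is a critical value of the map
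\[
U_s\times\C^c\to\C^n,\qquad (x,\lambda)\mapsto\lambda J(x).
\]
By Sard's theorem these values are not Zariski dense. They form the projection of an open subset of a variety in $(x,\lambda,a)$-space that is defined by at most $2n+1$ equations of degree at most $2nd$. Hence they lie in a hypersurface of degree $(nd)^{O(n)}$.

If (a) holds, then $\#\Gamma'_s\le d^{2n}$ by the B\'ezout inequality. So (b) excludes at most $d^{2n}$ values of the constant term of $Y_s$. Condition (d) asks that at most $d^{2n}$ nonzero polynomials of degree $s-p$, in the coefficients of forms drawn later, do not vanish. Finally, $S_0\cap A_s$ has at most $(2d)^n$ connected components \cite{Mil}, so (c) fails with probability at most $4n(2d)^n/\mu$. This gives the stated probability.

Suppose now that all conditions hold. Condition (d) says that $M_s$ has no zero in $\Gamma'_s$. A point of $W_0\cap A_s$ with $M_s\ne0$ lies in $U_s$, and $Y_p\klk Y_{s-1}$ are local coordinates of $U_s$ near it. In these coordinates Cramer's rule gives
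\[
\frac{\partial (Y_s|_{U_s})}{\partial Y_j}=-\frac{M_j}{M_s}\qquad(p\le j<s).
\]
Hence such a point is critical if and only if it is a zero of $\Sigma_s$, and it is then nondegenerate if and only if this zero is nonsingular. By (a) we conclude that $\Gamma'_s=\Gamma_s$. For $s=n$ we have $\Gamma'_n=W_{n-p}(Y)\setminus\Sing W_0$. Together with (A), this proves (ii), because $Y_n$ has a maximum on every compact component.

By (A) we have $S_0\subset U_n$. By (b) we have $U_s\cap V(Y_s)\subset U_{s-1}$ for $s>p$. Thus $S_0\cap A_s\subset U_s$ for all $s$. We show by induction on $s$ that every connected component $E$ of $S_0\cap A_s$ meets $\Gamma_p\cup\dots\cup\Gamma_s$. For $s=p$ this holds because $U_p=\Gamma_p$. Let $s>p$. If $Y_s$ attains an extremum on $E$, it does so at a point of $\Gamma_s$. Otherwise $Y_s$ has a zero on $E$, by (c). Then $E$ contains a connected component of $S_0\cap A_{s-1}$, and the induction hypothesis applies. The case $s=n$ is (i).
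\end{proof}

\section{Elimination by Short Expansions}\label{s:elim}

\subsection{Model and Known Subroutines}

In this section $\delta$ is a positive integer, $d\ge 2$, and $K$ is either $\Q$ or a finite field of characteristic greater than $\delta$. Varieties are taken over the algebraic closure $\Kb$. We count arithmetic operations and tests in $K$ at unit cost. Circuits are division-free and have size $L\geq1$. The symbol $\sO$ hides logarithmic factors, and $\omega$ refers to matrices over $K$.

Let $Z\subset\Kb^n$ be finite and defined over $K$, and let $y$ be an affine form over $K$ that is injective on $Z$. The \emph{univariate representation} of $Z$ with respect to $y$ consists of the polynomial $q=\prod_{z\in Z}(U-y(z))$ and of the polynomials $v_1\klk v_n\in K[U]$ of degree less than $\#Z$ with $v_j(y(z))=z_j$ for all $z\in Z$. The empty set has $q=1$.

We use the following known results. All of these algorithms are deterministic.
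\begin{itemize}
\item[(T1)] Products, divisions, greatest common divisors and modular inverses in $K[U]$ take quasi-linear time. If $Q$ is monic in $U$, a ring operation or the inversion of a unit in $K[T,U]/(T^\sigma,Q)$ costs $\sO(\sigma\deg_UQ)$ \cite{vzGG}. If at most $n$ polynomials have a circuit of size $L$, their partial derivatives and any given minor of their Jacobian have circuits of size $Ln^{O(1)}$ \cite{Berk}.

\item[(T2)] \emph{Lifting} \cite[Section 4]{GLS}. Let $G=(G_1\klk G_{n-1})$ have a circuit of size $L$, and let $t$ be an affine form. Let $B$ be a set of nonsingular zeros of $(G,t)$, given by its univariate representation with respect to $y$. For $x\in B$ let $\xi_x\in\Kb[[T]]^n$ be the unique solution of
\[
\xi_x(0)=x,\qquad G(\xi_x)=0,\qquad t(\xi_x)=T.
\]
Then $Q=\prod_{x\in B}(U-y(\xi_x))$, and a vector $v(T,U)$ with $v(T,y(\xi_x))=\xi_x$ for all $x\in B$, can be computed modulo $T^\sigma$ with $Ln^{O(1)}\sO(\sigma\,\#B)$ operations.

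\item[(T3)] \emph{Approximant bases} \cite{GJV}. For $\mathcal H\in K[T]^{m\times m}$, a row reduced basis of the module of pairs of row vectors $(\alpha,\beta)$ with $\alpha\mathcal H\equiv\beta\bmod T^\sigma$ can be computed with $\sO(m^\omega\sigma)$ operations. With such a basis, for every $N$, each element of degree at most $N$ is a combination of the basis rows of degree at most $N$. This remains true over $\Kb$.

\item[(T4)] \emph{Determinants} \cite{LNZ}. The determinant of a matrix in $K[T]^{m\times m}$ of degree at most $N$ can be computed with $\sO(m^\omega N)$ operations.
\end{itemize}
In (T2) the precision is doubled as follows. One performs a Newton step $v\mapsto v^*$ modulo $Q$ and puts $\Delta:=y(v^*)-U$. The new data are $Q-(\Delta\,\partial_UQ\bmod Q)$ and $v^*-(\Delta\,\partial_Uv^*\bmod Q)$. Since $\Delta^2$ vanishes at the doubled precision, a first order Taylor expansion justifies this in any characteristic.

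\subsection{Interpolation in Two Affine Forms}

A set of $\delta$ points on a line can be interpolated only in degree $\delta-1$. The next lemma shows that generic plane projections of the nonsingular zeros of a system of small degree behave much better. The proof differentiates with respect to the coefficients of a linear form. This is Kronecker's classical device, applied here to a bivariate relation in place of a minimal polynomial.

\begin{lemma}[Projection Lemma]\label{l:proj}
Let $Z$ be a set of at most $\delta$ nonsingular zeros of polynomials $F_1\klk F_n$ of degree at most $d$. Let $t$ be an affine form that is injective on $Z$. Let $a,b$ be positive integers with $a\le\delta\le ab$, and put
\[
m:=nda+1,\qquad N:=ndb+1 .
\]
There is a nonzero polynomial of degree at most $nda\delta$ in the coefficients of an affine form $y$ such that, whenever it does not vanish, the functions
\[
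y^it^k\qquad(0\le i<m,\ 0\le k<N)
\]
span the space of all functions $Z\to\Kb$.
\end{lemma}

\begin{proof}
Let $z\in Z$. Write $F_i=\sum_jA_{ij}\,(X_j-z_j)$ with $\deg A_{ij}<d$, and put $g_z:=\det(A_{ij})$. At $z$ the matrix $(A_{ij})$ is the Jacobian, so $g_z(z)\ne0$. At any other point $x\in Z$ it annihilates $x-z$, so $g_z(x)=0$. Let $g_z^h(X_0\klk X_n)$ be the homogeneous polynomial of degree $nd$ with $g_z^h(1,X)=g_z$.

Let $\Lambda_0\klk\Lambda_n$ be indeterminates. Put $\KK:=\Kb(\Lambda_0\klk\Lambda_n)$ and $y:=\Lambda_0+\sum_j\Lambda_jX_j$. For $E\in\KK[U,T]$ and $x\in Z$, write $E[x]:=E(y(x),t(x))$. Since $(a+1)(b+1)>\#Z$, some nonzero polynomial of bidegree at most $(a,b)$ vanishes in this sense on all of $Z$. Write it as $c(T)P(U,T)$, where the coefficients of $P$ with respect to $U$ have no common factor in $\KK[T]$. Then $P(U,t(x))\ne0$ for every $x\in Z$. Let $\nu(x)\in\{0\klk a\}$ be the multiplicity of $y(x)$ as a root of this polynomial.

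For each $z\in Z$ we construct $E_z\in\KK[U,T]$, of bidegree at most $(nda,ndb)$, such that
\begin{equation}\label{e:tri}
E_z[z]\ne0,\qquad E_z[x]=0\quad\text{for all }x\in Z\setminus\{z\}\text{ with }\nu(x)\ge\nu(z).
\end{equation}

Suppose that $\nu(z)=0$. Every $x$ with $\nu(x)=0$ satisfies $c(t(x))=0$. Since $t$ is injective, there are at most $\deg c$ such points. So
\[
E_z:=P\cdot\prod_{x\ne z,\ \nu(x)=0}(T-t(x))
\]
has bidegree at most $(a,b)$ and satisfies \eqref{e:tri}.

Suppose that $\nu:=\nu(z)\ge1$, and put $D:=\partial_U^{\nu-1}P$. Let $D_0:=\partial_UD$. For $1\le j\le n$, let $D_j$ be obtained by applying $-\partial/\partial\Lambda_j$ to the coefficients of $D$. All these polynomials have bidegree at most $(a,b)$. If $\nu(x)\ge\nu$, then $D[x]=0$ in $\KK$. Differentiating this identity with respect to $\Lambda_j$ gives
\[
D_j[x]=x_j\,D_0[x].
\]
Therefore $E_z:=g_z^h(D_0,D_1\klk D_n)$ satisfies $E_z[x]=D_0[x]^{nd}\,g_z(x)$ for all these $x$. Moreover $D_0[z]\ne0$, because $y(z)$ has multiplicity exactly $\nu$ and $\nu!\neq0$ in $K$. This proves \eqref{e:tri}.

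If $Z$ is ordered by increasing $\nu$, the matrix $(E_z[x])$ is triangular with nonzero diagonal. Hence the matrix of the values $y(x)^it(x)^k$, with $i<m$ and $k<N$, has rank $\#Z$ over $\KK$. Its entries are polynomials in $\Lambda$ of degree at most $nda$. Any nonzero minor of order $\#Z$ has the required property.
\end{proof}

\subsection{Recovery of a Finite Set from Its Moments}

The next lemma is a matrix Pad\'e argument of the kind used in \cite{Vil,HNRS,NSSV1}. We put $z_0:=1$ for every point $z$.

\begin{lemma}\label{l:recover}
Let $Z\subset\Kb^n$ be finite and defined over $K$, and let $y,t$ be affine forms over $K$. Suppose that $t$ is injective and has no zero on $Z$, and that the $y^it^k$ with $i<m$, $k<N$ span the functions on $Z$. Let $c_z\ne0$ be weights such that the series
\begin{equation}\label{e:mom}
h_{j,i}:=\sum_{z\in Z}\frac{c_z\,z_j\,y(z)^i}{T-t(z)}\qquad(0\le j\le n,\ 0\le i\le 2m-2)
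\end{equation}
belong to $K[[T]]$. From these series modulo $T^{2N+1}$ one can compute the univariate representation of $Z$ with respect to $t$, using $\sO(n\,m^\omega N)$ operations.
\end{lemma}

\begin{proof}
Let $e_z$ be the column vector $(1,y(z)\klk y(z)^{m-1})^\top$. Let $\mathcal M$ be the kernel of the map
\[
\Kb[T]^{1\times m}\to\Kb^Z,\qquad\alpha\mapsto\big(\alpha(t(z))\,e_z\big)_{z\in Z}.
\]
By hypothesis this map is already surjective on the vectors of degree less than $N$. So, for each unit vector $u$, the module $\mathcal M$ contains a vector $T^Nu-u'$ with $\deg u'<N$. Reduction by these vectors shows that $\mathcal M$ is generated by its elements of degree at most $N$.

Consider the Hankel matrix
\[
\mathcal H:=(h_{0,i+l})_{0\le i,l<m}=\sum_{z}\frac{c_z\,e_ze_z^\top}{T-t(z)} .
\]
If $\deg\alpha\le N$, there is a polynomial vector $\pi$ of degree less than $N$ with
\[
\alpha\mathcal H=\pi+\sum_z\frac{c_z\,\big(\alpha(t(z))e_z\big)\,e_z^\top}{T-t(z)} .
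\]
Suppose that $\alpha\mathcal H\equiv\beta\bmod T^{2N+1}$ with $\deg\beta\le N$. For $0\le k<N$, the coefficient of $T^{2N-k}$ in $\alpha\mathcal H$ then vanishes. This means that
\[
\sum_z c_z\,t(z)^{-2N-1}\big(\alpha(t(z))e_z\big)\,y(z)^it(z)^k=0\qquad(i<m,\ k<N).
\]
The spanning hypothesis forces $\alpha\in\mathcal M$, and then $\beta=\alpha\mathcal H$. Conversely, if $\alpha\in\mathcal M$ has degree at most $N$, then $\alpha\mathcal H=\pi$. So the approximants of order $2N+1$ and degree at most $N$ are exactly the pairs $(\alpha,\alpha\mathcal H)$ with $\alpha\in\mathcal M$ and $\deg\alpha\le N$.

We apply (T3) and keep the left halves of the basis rows of degree at most $N$. They generate $\mathcal M$. They are independent, since the rows are independent and have the form $(\alpha,\alpha\mathcal H)$. They therefore form a basis matrix $P\in K[T]^{m\times m}$ of $\mathcal M$, of degree at most $N$. The quotient by $\mathcal M$ is $\Kb^Z$, on which $T$ acts as multiplication by $t$. Hence
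\[
\det P=\gamma\,q,\qquad\text{where } q:=\prod_{z\in Z}(T-t(z))\text{ and }\gamma\in K\setminus\{0\}.
\]

Let $\mathbf h_j:=(h_{j,0}\klk h_{j,m-1})^\top$. Since $P(t(z))e_z=0$ for all $z$, the vector $P\mathbf h_j$ is polynomial of degree less than $N$. We obtain it by a truncated product. Let $\Delta_j$ be the determinant of the matrix obtained from $P$ by replacing its first column by $P\mathbf h_j$. By Cramer's rule $\Delta_j=\gamma\,q\,h_{j,0}$, and so
\[
\Delta_j(t(z))=\gamma\,q'(t(z))\,c_z\,z_j\qquad(z\in Z).
\]
Thus $\Delta_0$ is invertible modulo $q$, and $v_j=\Delta_j\Delta_0^{-1}\bmod q$. We have used one approximant basis, $n+1$ matrix-vector products, $n+2$ determinants, and $O(n)$ operations on polynomials of degree at most $mN$.
\end{proof}

\subsection{Moments from a Fiber of a Curve}

Let $G=(G_1\klk G_{n-1})$, $f$ and $H$ be polynomials over $K$ of degree at most $d$. Suppose that the curve $C:=\overline{R(G;H)}$ has degree at most $\delta$. For a polynomial $g$ put
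\[
J_g:=\det J(G,g),\qquad Z(g):=R(G,g;H)=\{x\in C\mid g(x)=0,\ (HJ_g)(x)\ne0\}.
\]
Let $C'$ be the union of the components of $C$ on which $f$ does not vanish identically. Each point of $Z(f)$ is a smooth point of $C$ and a simple zero of $f$ on $C$, so it lies in $C'$.

Our aim is to pass from $Z(t)$ to $Z(f)$, where $t$ is an affine form over $K$ with the following properties:
\begin{itemize}
\item[(C1)] the linear part of $t$ vanishes at no point at infinity of $C$;
\item[(C2)] $t$ has no zero in $C\cap V(HJ_t)$ and no zero in $C'\cap V(f)$.
\end{itemize}
By (C1), the function $t$ is non-constant and of degree at most $\delta$ on each component of $C$. By our assumption on $K$, it is then separable and tamely ramified. By (C2),
\[
B:=C'\cap V(t)=\{x\in Z(t)\mid f(x)\ne0\},
\]
and the series $\xi_x$ of (T2), for $x\in B$, are all the branches of $C'$ over $t=0$. Put
\[
w:=HJ_f,\qquad \phi:=\frac{w\,J_f}{f\,J_t}.
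\]
Note that $\deg w\le(n+1)d$.

The following is an instance of the classical residue formula for the trace of a differential. The logarithmic derivative of $f$ makes all finite poles simple, and the factor $w$ removes those that do not come from $Z(f)$.

\begin{lemma}\label{l:trace}
Assume {\rm(C1)} and {\rm(C2)}. For every polynomial $g$, the power series
\[
\sum_{x\in B}(g\phi)(\xi_x)\;-\sum_{z\in Z(f)}\frac{g(z)\,w(z)}{T-t(z)}
\]
is a polynomial in $T$ of degree less than $\deg g+(n+1)d$.
\end{lemma}

\begin{proof}
On $C'$ we have $df/dt=J_f/J_t$, by Cramer's rule. Hence $g\phi\,dt=gw\,df/f$. Let $\Theta\in\Kb(T)$ be the sum, over the components of $C'$, of the traces of $g\phi$ down to $\Kb(t)=\Kb(T)$. The first sum in the statement is the expansion of $\Theta$ at $0$. The expansion of $\Theta$ at any point of the projective line is the sum of the local traces at the places above that point. By (C1), at every place we have
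\[
\ord X_j\ge\min\{0,\ord t\}\qquad(1\le j\le n).
\]

Consider a place above $\tau\in\Kb$. It is centered at a point $z\in C'$. Choose a local parameter $u$ with $u^e=t-\tau$. Then
\[
gw\,\frac{df}f=\sum_{l\ge0}\gamma_lu^l\,\frac{du}u,\qquad \gamma_0=g(z)\,w(z)\ord f .
\]
Summing over the $e$ conjugates of $u$, we find that the local trace is $\sum_{l\ge0}\gamma_{el}(T-\tau)^{l-1}$. If $\gamma_0\ne0$, then $f(z)=0$ and $w(z)\neq0$, that is, $z\in Z(f)$. Conversely, each $z\in Z(f)$ is the center of exactly one place, and $\ord f=1$ there. So the second sum in the statement is the sum of the polar parts of $\Theta$ at all finite points, and the difference is a polynomial.

At a place above infinity choose $u$ with $u^e=1/t$. The corresponding expansion involves only indices $l\ge-e\deg(gw)$, and the local trace is $-\sum_l\gamma_{el}T^{-l-1}$. Hence $\Theta$ has degree less than $\deg(gw)$.
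\end{proof}

From now on we fix
\begin{equation}\label{e:par}
a:=\lceil\delta^{1/\omega}\rceil,\quad b:=\lceil\delta^{1-1/\omega}\rceil,\quad m:=nda+1,\quad N:=ndb+1.
\end{equation}
Then $a\le\delta\le ab$ and $m\le N$. We impose two more conditions, the second of which involves another affine form $y$:
\begin{itemize}
\item[(C3)] $t$ is injective on $Z(f)$;
\item[(C4)] the $y^it^k$ with $i<m$, $k<N$ span the functions on $Z(f)$.
\end{itemize}

\begin{proposition}\label{p:step}
Let $G,f,H$ be given by a circuit of size $L$, and assume {\rm(C1)--(C4)}. From the univariate representation of $Z(t)$ with respect to $y$ one can compute the univariate representation of $Z(f)$ with respect to $t$, using $L(nd)^{O(1)}\sO(\delta^{2-1/\omega})$ operations.
\end{proposition}

\begin{proof}
Let $(q,v)$ be the given representation. Dividing $q$ by $\gcd(q,f(v))$ and reducing $v$, we obtain the representation of $B$. If $B$ is empty, so are $C'$ and $Z(f)$. Otherwise put
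\[
r:=2m-1+(n+1)d,\qquad \sigma:=r+2N+1=O(nd\,\delta^{1-1/\omega}).
\]
We apply (T2) with precision $\sigma$ and work in $\mathcal A:=K[T,U]/(T^\sigma,Q)$, with $v$ now denoting the lifted vector. The element $(fJ_t)(v)$ is a unit of $\mathcal A$, because $fJ_t$ has no zero in $B$. So we can compute $\psi_j:=(X_j\phi)(v)\in\mathcal A$ for $0\le j\le n$, where $X_0:=1$.

Lagrange's interpolation formula gives, modulo $T^\sigma$,
\[
\frac{\psi_j\,\partial_UQ\bmod Q}{Q}=\sum_{x\in B}\frac{(X_j\phi)(\xi_x)}{U-y(\xi_x)}=\sum_{i\ge0}U^{-i-1}\sum_{x\in B}(X_jy^i\phi)(\xi_x).
\]
For each $j$, a single division of series in $1/U$ therefore yields the inner sums for all $i\le2m-2$. It costs $\sO(\sigma(\delta+m))$ operations.

We apply Lemma~\ref{l:trace} with $g=X_jy^i$. The polynomial that occurs there has degree less than $r$. Now delete the terms of degree less than $r$ from each inner sum, and divide by $T^r$. This operation annihilates that polynomial, and it turns $1/(T-t(z))$ into $t(z)^{-r}/(T-t(z))$. We are left with the series \eqref{e:mom} modulo $T^{2N+1}$, for the set $Z(f)$ and the nonzero weights $c_z=w(z)\,t(z)^{-r}$. Lemma~\ref{l:recover} completes the computation.

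The series cost $Ln^{O(1)}\sO(\sigma(\delta+m))$ operations, and the last stage costs $\sO(n\,m^\omega N)$. By \eqref{e:par}, both are within the stated bound.
\end{proof}

\subsection{Nonsingular Solutions of a Square System}

\begin{theorem}\label{t:solve}
Let $F_1\klk F_n,H\in K[X_1\klk X_n]$ have degree at most $d$ and be given by a circuit of size $L$. Suppose that
\[
\deg R(F_1\klk F_k;H)\le\delta\qquad(1\le k\le n).
\]
There is an algorithm that, given the circuit, $d$ and $\delta$, draws $(n+1)^2$ random elements from a finite set $\Omega\subset K$ and performs
\[
L(nd)^{O(1)}\delta^{2-1/\omega}
\]
operations in $K$. With probability at least $1-5n^2d\delta^2/\#\Omega$, it returns a univariate representation of $R(F_1\klk F_n;H)$.
\end{theorem}

\begin{proof}
By \eqref{e:bez} we may replace $\delta$ by $\min\{\delta,d^n\}$. Logarithmic factors are then absorbed by $(nd)^{O(1)}$. Draw affine forms $t_0\klk t_n$ with coefficients in $\Omega$, and put
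\[
Z_k:=R(F_1\klk F_k,t_{k+1}\klk t_n;H)\qquad(0\le k\le n).
\]
We compute successively the representation of $Z_k$ with respect to $t_k$. The set $Z_0$ has at most one point and is found by linear algebra. The set $Z_n$ is the one required. For $1\le k\le n$ we apply Proposition~\ref{p:step} with
\[
G:=(F_1\klk F_{k-1},t_{k+1}\klk t_n),\qquad f:=F_k,\qquad t:=t_k,\qquad y:=t_{k-1}.
\]
Indeed $Z(t)=Z_{k-1}$ and $Z(f)=Z_k$. By \eqref{e:bez} we have $\deg C\le\delta$ and $\#Z_k\le\delta$, whatever forms were drawn. The algorithm reports failure if a step is undefined or exceeds its time bound.

It remains to estimate the probability that one of (C1)--(C4) fails in step $k$. The sets $C$, $C'$ and $Z_k$ depend only on $t_{k+1}\klk t_n$, which we regard as fixed. Write $\mu:=\#\Omega$.

The curve $C$ has at most $\delta$ points at infinity. So (C1) fails with probability at most $\delta/\mu$.

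Fix a linear part of $t$ that satisfies (C1). It determines $J_t$. Since $t$ is separable on each component of $C$, the polynomial $HJ_t$ vanishes identically on none of them. Its degree is at most $nd$. So the two sets in (C2) have together at most $(n+1)d\delta$ points, and each point excludes one value of the constant term of $t$.

Condition (C3) fails with probability at most $\delta^2/\mu$. If it holds, Lemma~\ref{l:proj} applies to $Z_k$. Since $t_{k-1}$ is independent of $t_k\klk t_n$, condition (C4) then fails with probability at most $nda\delta/\mu$.

These four bounds add up to at most $5nd\delta^2/\mu$, and there are $n$ steps.
\end{proof}

\begin{remark}\label{r:finite}
Theorem~\ref{t:solve} allows multiple zeros, zeros at infinity and components of excess dimension. Over a prime field with more than $20n^2d\delta^2$ elements it succeeds with probability at least $3/4$. There it gives a \emph{bit} complexity that is subquadratic in $\delta$, so the saving does not come from hiding long numbers in unit cost operations.
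\end{remark}

\section{Real Equation Solving}\label{s:real}

We return to $K=\Q$ and allow comparisons of rational numbers at unit cost. Let $(q,v_1\klk v_n)$ be a univariate representation over $\Q$. The real points of the set that it represents are the points $v(u)$, where $u$ runs over the real roots of $q$. Such a point is specified exactly by the representation and by the rank of $u$ among these roots.

\begin{theorem}\label{t:main}
Let $f_1\klk f_p\in\Q[X_1\klk X_n]$, with $p\le n$, have degree at most $d$, where $d\geq2$, and be given by a division-free circuit of size $L$. Suppose that their Jacobian has rank $p$ at every point of
\[
S_0=\{x\in\R^n\mid f_1(x)=\dots=f_p(x)=0\},
\]
and let $\delta$ bound the degree of the real interpretation of the system. There is a uniform probabilistic algorithm that, given the circuit, $d$ and $\delta$, draws $O(n^3)$ random integers of $O(n\log(nd))$ bits and performs
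\[
L(nd)^{O(1)}\,\delta^{\,2-1/\omega}
\]
arithmetic operations and comparisons in $\Q$. With probability at least $9/10$ it returns a coordinate system $Y$, univariate representations of sets $\Gamma_p\klk\Gamma_n\subset W_0$ of at most $\delta$ points each, and the number of real points of each set, such that the following holds.
\begin{itemize}
\item[(i)] Every connected component of $S_0$ contains a point of $\Gamma_p\cup\dots\cup\Gamma_n$. In particular, the algorithm decides whether $S_0$ is empty.
\item[(ii)] The set $\Gamma_n$ is the polar variety $\widetilde W_{n-p}(Y)$. If $S_0$ is compact, this set alone meets every connected component.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Omega:=\{1\klk\mu\}$, where $\mu:=(nd)^{cn}$ and $c$ is a sufficiently large absolute constant. Draw $Y$ as in Proposition~\ref{p:real}. The conclusions of that proposition hold with probability at least $19/20$.

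For $p\le s\le n$, the members of $\Sigma_s$ and the minor $M_s$ have degree at most $nd$. By (T1) they have a circuit of size $Ln^{O(1)}$. By Lemma~\ref{l:deg} and \eqref{e:bez}, they satisfy the hypothesis of Theorem~\ref{t:solve} with $H:=M_s$, with $nd$ in place of $d$, and with $\min\{\delta,(nd)^n\}$ in place of $\delta$. That theorem yields a univariate representation of $\Gamma_s$ within the stated time. If $c$ is large enough, all $n-p+1$ runs succeed with probability at least $19/20$. Statements (i) and (ii) now follow from Proposition~\ref{p:real}.

By Sturm's theorem, the number of real roots of a polynomial $q$ is determined by the degrees and leading coefficients of the Euclidean remainders of $q$ and $q'$. These can be read off from the Euclidean quotients, which are computed in quasi-linear time \cite[Chapter 11]{vzGG}.
\end{proof}

For the decision problem, a standard perturbation removes the rank condition as well.

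\begin{corollary}\label{c:decide}
Let $f_1\klk f_p\in\Z[X_1\klk X_n]$ be any number of arbitrary polynomials of degree at most $d$, where $d\ge2$. Suppose that $F:=\sum_kf_k^2$ is given by a circuit of size $L$ and has coefficients of at most $h$ bits. With probability at least $3/4$, one can decide whether the $f_k$ have a common real zero, using
\[
(L+\log h)\,(nd)^{O(1)}\,(2d)^{(2-1/\omega)n}
\]
arithmetic operations and comparisons in $\Q$.
\end{corollary}

\begin{proof}
We use the following explicit bound \cite{BR}. Let a real variety in $O(n)$ variables be defined by one or two integer polynomials of degree $O(d)$ with coefficients of at most $h'$ bits. Then a ball of radius $2^{h'd^{O(n)}}$ around the origin meets all its connected components and contains the bounded ones.

So there is an integer $\rho=2^{hd^{O(n)}}$ such that, if $F$ has a real zero, it has one with $\|x\|^2<\rho$. If $F$ has no real zero, we apply the bound to the compact variety
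\[
\{(x,u,v)\in\R^{n+2}\mid\|x\|^2+u^2=2\rho,\ vF(x)=1\}.
\]
This gives a number $\varepsilon=2^{-hd^{O(n)}}$, depending only on $n,d,h$, such that in this case $F>2\rho\varepsilon$ on the ball $\|x\|^2\le2\rho$. Suitable $\rho$ and $\varepsilon$ are obtained by $O(\log h+n\log d)$ squarings.

For $\theta\in[\rho,2\rho]$ put $F_\theta:=F+\varepsilon(\|X\|^2-\theta)$. If $F$ has a real zero, then $F_\theta$ takes both signs and so has a real zero. Conversely, a real zero of $F_\theta$ satisfies $\|x\|^2\le2\rho$ and $F(x)\le2\rho\varepsilon$, so $F$ has a real zero.

By the B\'ezout inequality, $F+\varepsilon\|X\|^2$ has at most $(2d)^n$ critical values. If $\theta$ is drawn from $8(2d)^n$ equally spaced values, the equation $F_\theta=0$ therefore satisfies (A) with probability at least $7/8$. We apply Theorem~\ref{t:main} to this equation, with $\delta:=(2d)^n$.
\end{proof}

\begin{remark}
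We close with the limits of these results.
\begin{itemize}
\item[(i)] The output of Theorem~\ref{t:main} may have $\delta$ or more coefficients, so the best conceivable exponent is $1$. We have neither attained nor excluded it. Our two stages handle about $\delta^2/m$ and $m\delta$ field elements, so this method cannot go below the exponent $3/2$, whatever the value of $\omega$.

\item[(ii)] Without (A) we obtain only the decision procedure of Corollary~\ref{c:decide}, and no exact sample points. Such points are usually found as limits of critical points. These limits need not be nonsingular zeros of a system of small degree, and then Lemma~\ref{l:proj} does not apply.

\item[(iii)] Our algorithm is probabilistic, like that of \cite{BGHLMS}. The theorem of \cite{BGHM} is stated for non-uniform networks and generic coordinates. It also bounds the parallel depth and returns Thom encodings of the real roots. We claim no depth bound, and we name the roots by their rank, because full Thom encodings take up to $\delta$ signs for each of up to $\delta$ roots.

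\item[(iv)] All our bounds over $\Q$ are in the unit cost model of \cite{BGHM}. We claim no improvement of the bit complexity over $\Q$, where the binary length of the output is typically already quadratic in $\delta$.
\end{itemize}
\end{remark}

\end{document}
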